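# Backreacted black five-brane shells in the $\mathcal N=1^*$ gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct, in a matched asymptotic expansion, black holes of type IIB supergravity with horizon topology $\mathbb R^3\times \mathbb S^2\times \mathbb S^3$ that carry the entire D3-brane charge of the $\mathcal N=1^*$ theory. They are thermal excitations of the massive Polchinski–Strassler vacua, and were previously known only as probes. We solve the far zone to second order and show that the near zone has a smooth horizon at first order. The equation of state follows in closed form, without expanding in the entropy. We also place a black D3-brane inside the shell and obtain a sharp condition for the two horizons to be in thermal equilibrium. Finally, we show that the shells are classically unstable, including those on the branch previously regarded as metastable.

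## 1 Introduction

Giving a mass $m$ to the three chiral multiplets of $\mathcal N=4$ super Yang–Mills produces the $\mathcal N=1^*$ theory, which has Higgs, confining and Coulomb vacua [1]. Polchinski and Strassler (PS) argued that in the holographic dual of a massive vacuum the $N$ D3-branes polarize [2] into a spherical shell of $N_5$ five-branes [3]. They could treat a shell carrying all the D3 charge because its potential does not depend on the warp factor.

Less is known at finite temperature. The black brane with horizon $\mathbb R^3\times\mathbb S^5$ was found to order $m^2$ by Freedman and Minahan [4], and numerically in [5]. The analogous branch of the BMN model has recently been followed to its endpoint [6]. Ref. [5] suggested that blackened shells might form an intermediate phase. Ref. [4] considered it unlikely that the PS simplification would extend to finite temperature, since at $m=0$ a thermal shell cannot be static.

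The closest work to ours is that of Armas, Batzios and van der Schaar [7], who obtained black shells using the blackfold approach [8, 9]. They found a metastable and an unstable branch, which merge at a maximal entropy. Their shell is a probe with D3 charge $N_3\ll N$, so it does not describe a massive vacuum, for which $N_3=N$. They solved the constraint equations and left the backreacted solution open. They also found that a probe shell cannot be in thermal equilibrium with a central black hole, and pointed to $N_3\sim N$ as a possible remedy.

In this paper we remove the probe approximation. The key observation is that the thickness of the horizon is itself of order $m$. One can therefore expand around the extremal Coulomb branch geometry sourced by the shell, keeping its D3 charge exactly. For $N_3=N$ the expansion parameter is $1/c$, with $c=\sqrt{\pi g_sN}/(2N_5)$. In the regime $1\ll N_5\ll\sqrt{g_sN}$ we find the free energy density

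$$
\mathcal F=\frac{N^2m^2T^2}{4}\Big(1-\frac{T}{T_0}\Big)^2,\qquad T_0=\frac{m}{N_5}\sqrt{\frac{g_sN}{4\pi}},\qquad \frac{T_0}{2}<T<T_0 . \tag{1.1}
$$

We derive the balance of forces from the supergravity equations, and show that it is also sufficient for horizon regularity at first order. Sufficiency was established for neutral branes in [10], and for an extremal D3-NS5 brane in a modified Klebanov–Strassler throat in [11]. The construction has two further consequences. A central black brane with charge $N_0\ll N$ can be in thermal equilibrium with the shell precisely when $(N_0/N)^3<1/(2c^2)$. Moreover, the metastable branch of [7] has an imaginary speed of sound.

This paper is organised as follows. Section 2 develops the matched expansion. Section 3 gives the spherical solutions and their thermodynamics. Section 4 treats the two-horizon solutions, stability and the phase diagram. Section 5 discusses the scope of the results.

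## 2 Elements of the matched expansion

In this section we reduce the static problem to six dimensions. We then solve it close to the shell and far from it, and match the two solutions.

### 2.1 Static field equations

We work in the Einstein frame, with the asymptotic dilaton absorbed in $16\pi G=(2\pi)^7g_s^2\alpha'^4$. We take

$$
ds^2=Z^{-1/2}\big(-e^{3\chi/2}dt^2+e^{-\chi/2}d\vec x^{\,2}\big)+Z^{1/2}g_{mn}dy^mdy^n,\qquad \tilde F_5=(1+\star)\,d\alpha\wedge dt\wedge d^3x . \tag{2.1}
$$

All fields depend only on the six coordinates $y^m$, and $F_3,H_3$ have legs only along them. The Hodge dual of $g_{mn}$ is $*$, with $*^2=-1$ on 3-forms. For $p$-forms, $A\cdot B=A_{m\ldots}B^{m\ldots}/p!$. We define

$$
\Phi_\pm=Z^{-1}\pm\alpha,\qquad \hat F=e^{\phi/2}(F_3-C_0H_3),\qquad \hat H=e^{-\phi/2}H_3,\qquad G_\pm=\hat F\pm *\hat H .
$$

The type IIB equations then follow from

$$
\mathcal L=\mathcal R-\tfrac12Z^2\partial\Phi_+\!\cdot\partial\Phi_--\tfrac34(\partial\chi)^2-\tfrac12(\partial\phi)^2-\tfrac12e^{2\phi}(\partial C_0)^2-\tfrac14\Phi_+|G_-|^2-\tfrac14\Phi_-|G_+|^2 . \tag{2.2}
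$$

For $\chi=0$ this is the system of [12], whose triangular structure in perturbation theory was exploited in [13]. The field $\chi$ parametrizes a unimodular metric $\mathsf M$ on the $(t,\vec x)$ directions. It therefore enters only through the usual term $-\frac14{\rm tr}(\mathsf M^{-1}\partial \mathsf M)^2=-\frac34(\partial\chi)^2$.

Let $\mathbf F=(F_3,H_3)$, and let $\mathcal J$ be the involution that acts as $(\hat F,\hat H)\mapsto(*\hat H,-*\hat F)$. The field equations are

$$
d\mathbf F=0,\qquad d\mathbf P=0,\qquad \mathbf P\equiv\alpha\mathbf F-Z^{-1}\mathcal J\mathbf F, \tag{2.3}
$$

$$
\nabla^2\Phi_\pm-Z(\partial\Phi_\pm)^2=\frac{|G_\pm|^2}{2Z^2},\qquad \nabla^2\chi=0, \tag{2.4}
$$

$$
\nabla^2\phi-e^{2\phi}(\partial C_0)^2=\frac{G_+\cdot G_-}{2Z},\qquad \nabla\cdot(e^{2\phi}\nabla C_0)=-\frac{e^{\phi}\,G_+\cdot *G_-}{2Z}, \tag{2.5}
$$

$$
\mathcal R_{mn}=\tfrac12Z^2\partial_{(m}\Phi_+\partial_{n)}\Phi_-+\frac{t_{mn}(G_-,G_+)}{2Z}+\tfrac34\partial_m\chi\partial_n\chi+\tfrac12\partial_m\phi\partial_n\phi+\tfrac12e^{2\phi}\partial_mC_0\partial_nC_0 , \tag{2.6}
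$$

where $t_{mn}(A,B)=\iota_{(m}A\cdot\iota_{n)}B-\frac12g_{mn}A\cdot B$ is traceless.

### 2.2 Near-horizon solution

A shell that dominates its own warp factor is locally described by the decoupling limit of the black D3-NS5 brane, which is S-dual to a geometry of [14]. Let $y^a$, $a=1,2$, run along the shell and let $\rho$ be the radius in the four normal directions. With $f=1-\rho_0^2/\rho^2$ and $h=1+\rho_c^2/\rho^2$, the solution is

$$
\begin{gathered}
g_{mn}dy^mdy^n=h^{1/2}f^{1/4}\Big(\frac{dy^ady^a}{h}+\frac{d\rho^2}{f}+\rho^2d\Omega_3^2\Big),\qquad Z=\frac{\ell^2}{\rho^2\sqrt{hf}},\\
e^{2\chi}=f,\qquad e^{2\phi}=h,\qquad \alpha=\alpha_H+\frac{\rho^2-\rho_0^2}{\ell^2},\qquad \alpha_H=\frac{\rho_c^2+\rho_0^2}{2\ell^2},\\
H_3=2q\,{\rm vol}(\mathbb S^3),\qquad F_3=d\Big(\frac{q}{\rho^2+\rho_c^2}\Big)\wedge dy^1\wedge dy^2,\qquad q=\ell\rho_c .
\end{gathered} \tag{2.7}
$$

The constant in $\alpha$ is chosen so that $\Phi_-\to0$ at large $\rho$. Flux quantization gives $q=N_5\alpha'$ and $\ell^2=4\pi^2g_s\alpha'^2n$, where $n$ is the number of D3-branes per unit coordinate area. The temperature, and the entropy per unit three-volume and unit area, are

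$$
T=\frac1{2\pi\ell},\qquad \frac{ds}{dA}=2\pi\,\mathcal C\,\ell\rho_0^2,\qquad \mathcal C=\frac{\pi}{4G}. \tag{2.8}
$$

Thus $T$ is a Hagedorn temperature, fixed by the D3 density. We note that $\mathcal C\ell^2=T_3n$, where $T_3$ is the D3 tension.

To match to the far zone we expand at large $\rho$, after the shift $\rho\to\rho+\rho_0^2/(4\rho)$. With $\Pi_{mn}$ the projector along the shell,

$$
g_{mn}\simeq\delta_{mn}+\frac{\sigma}{2\rho^2}(\delta_{mn}-2\Pi_{mn}),\qquad \sigma\equiv\rho_c^2+\frac{\rho_0^2}{2},\qquad \chi\simeq-\frac{\rho_0^2}{2\rho^2},\qquad\phi\simeq\frac{\rho_c^2}{2\rho^2}. \tag{2.9}
$$

Furthermore, $\mathbf P=\alpha_H(-F_3,H_3)$ and $\Phi_-\simeq-\alpha_H^2\ell^2/(2\rho^2)$. These are respectively of third and fourth order in $\rho_0$ and $\rho_c$.

### 2.3 Far-zone geometry and fluxes

Let the shell lie on a closed oriented surface $\Sigma\subset\mathbb R^6$, with delta function $\delta_\Sigma$. We hold $\Sigma$ and $\ell$ fixed, and count $m$, $\rho_c$ and $\rho_0$ as first order quantities. At zeroth order we have the exact Coulomb branch solution

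$$
g_{mn}=\delta_{mn},\qquad \Phi_-=0,\qquad \nabla^2Z=-4\pi^2\ell^2\delta_\Sigma . \tag{2.10}
$$

In the rest of this subsection and in section 2.4, $Z$ denotes this harmonic function.

**First order.** Setting $\Lambda=G_-/Z$, we have $\mathbf P=(\Lambda,*\Lambda)$. The near zone sources $\mathbf P$ only at third order, so (2.3) gives $d\Lambda=d*\Lambda=0$ on all of $\mathbb R^6$. A bounded harmonic form is constant. Hence $\Lambda$ equals its boundary value, which is the mass deformation of [3]. Writing $y=(\vec u,\vec w)$,

$$
\Lambda=m\big(3\,du^1du^2du^3+du^1dw^2dw^3+dw^1du^2dw^3+dw^1dw^2du^3\big),\qquad |\Lambda|^2=12m^2 , \tag{2.11}
$$

with wedge products understood. The fluxes are then determined by

$$
F_3=*H_3+Z\Lambda,\qquad dH_3=J\equiv4\pi^2q\,\delta_\Sigma\,{\rm vol}_\perp,\qquad d*H_3=-dZ\wedge\Lambda . \tag{2.12}
$$

Both sources are closed, so $H_3$ is obtained by convolution with the Green function of $\mathbb R^6$. Its leading singularity, of order $\rho^{-3}$, agrees with (2.7). Up to this point the analysis is that of [3].

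**Second order.** The near zone does not source $\Phi_-$ at this order. Equation (2.4) becomes $\nabla^2\Phi_-=\frac12|\Lambda|^2$ everywhere, and for equal masses the boundary conditions [3, 4] select

$$
\Phi_-=\Phi\equiv\tfrac12m^2r^2,\qquad r=|y| . \tag{2.13}
$$

Using (2.9), the remaining scalars obey

$$
\nabla^2\chi=2\pi^2\rho_0^2\delta_\Sigma,\qquad \nabla^2\phi=\tfrac12\Lambda\cdot G_+-2\pi^2\rho_c^2\delta_\Sigma,\qquad\nabla^2C_0=-\tfrac12G_+\cdot*\Lambda . \tag{2.14}
$$

The bulk sources are $O(\rho^{-3})$ near $\Sigma$ and $O(r^{-4})$ at infinity, so their Green integrals converge. As a check of normalizations, at large $r$ one has $Z=L^4/r^4$, with $L^4=4\pi g_sN\alpha'^2$, and $G_+=2Z(\Lambda-2\,dr\wedge\iota_r\Lambda)$. This gives $\nabla^2\phi=-8m^2L^4(u^2-w^2)/r^6$, which is the dilaton equation of [4].

The second order correction to $Z$ obeys a Poisson equation and enters no other equation at this order. It imposes no constraint, and it is defined up to single and double layers on $\Sigma$. Only the equation for $g_{mn}$ remains.

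### 2.4 Blackfold equations with backreaction

Write $g_{mn}=\delta_{mn}+\gamma_{mn}$, and let $\mathcal G_{mn}[\gamma]$ be the linearized Einstein tensor. Since $\Phi_+\simeq2/Z$, equation (2.6) reads $\mathcal G_{mn}[\gamma]=S_{mn}$ away from $\Sigma$, where

$$
S_{mn}=-\partial_{(m}Z\,\partial_{n)}\Phi+\tfrac12\delta_{mn}\,\partial Z\cdot\partial\Phi+\tfrac12t_{mn}(\Lambda,G_+). \tag{2.15}
$$

Each term is a smooth field multiplying a field of order $\rho^{-3}$, which is integrable in four normal dimensions. Therefore $S_{mn}$ is a well defined distribution, and no self-force needs to be regulated.

Matching requires $\gamma_{mn}$ to be given by (2.9) up to terms that are $o(\rho^{-2})$. Such terms do not contribute delta functions to $\mathcal G_{mn}$, as one sees by integrating against a test function of shrinking normal width. The trace reverse of the leading term is $\bar\gamma_{mn}=-\sigma\Pi_{mn}/\rho^2$. It is transverse at leading order, so its contribution is $-\frac12\nabla^2\bar\gamma_{mn}$. On all of $\mathbb R^6$ we thus have

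$$
\mathcal G_{mn}[\gamma]=S_{mn}-2\pi^2\sigma\,\Pi_{mn}\delta_\Sigma . \tag{2.16}
$$

The Bianchi identity requires the right-hand side to be conserved. Conversely, if it is conserved, its convolution with the Green function solves (2.16) in de Donder gauge and has the behaviour (2.9).

We now compute the divergence. The first two terms of (2.15) give

$$
-\tfrac12\nabla^2Z\,\partial_n\Phi-\tfrac12\nabla^2\Phi\,\partial_nZ=2\pi^2\ell^2\partial_n\Phi\,\delta_\Sigma-\tfrac14|\Lambda|^2\partial_nZ . \tag{2.17}
$$

For the last term we polarize the identity $\partial^mt_{mn}(A,A)=*A\cdot\iota_nd{*A}-A\cdot\iota_ndA$. From (2.12), $dG_+=-dZ\wedge\Lambda$ and $d{*G_+}=dZ\wedge*\Lambda-2J$. Hence

$$
\begin{aligned}
\tfrac12\partial^mt_{mn}(\Lambda,G_+)&=\tfrac14\big[*\Lambda\cdot\iota_n(dZ\wedge*\Lambda)+\Lambda\cdot\iota_n(dZ\wedge\Lambda)\big]-\tfrac12{*\Lambda}\cdot\iota_nJ\\
&=\tfrac14|\Lambda|^2\partial_nZ-2\pi^2q\,\Lambda_{12n}\,\delta_\Sigma .
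\end{aligned} \tag{2.18}
$$

Here $1,2$ label an oriented orthonormal frame of $\Sigma$, and we used $\iota_m\Lambda\cdot\iota_n\Lambda+\iota_m{*\Lambda}\cdot\iota_n{*\Lambda}=\delta_{mn}|\Lambda|^2$.

The terms containing $\partial_nZ$ cancel between (2.17) and (2.18). Finally, $\partial^m(\sigma\Pi_{mn}\delta_\Sigma)=(\sigma K_n+\partial^\parallel_n\sigma)\delta_\Sigma$, where $K_n$ is the mean curvature vector. The far zone can therefore be solved through second order if and only if

$$
\ell^2\partial_n\Phi-q\,\Lambda_{12n}=\sigma K_n+\partial_n^\parallel\sigma\qquad\text{on }\Sigma . \tag{2.19}
$$

The warp factor has dropped out for any value of $\rho_0/\rho_c$. This extends the PS cancellation to finite temperature.

Equation (2.19) is the stationarity condition of the effective energy per unit three-volume,

$$
E=\mathcal C\int_\Sigma dA\Big(\ell^2\Phi+\frac{q^2}{2\ell^2}+\rho_0^2\Big)-\mathcal C\,q\int_B\Lambda,\qquad\partial B=\Sigma . \tag{2.20}
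$$

To see this, displace $\Sigma$ while fixing the charge $\ell^2dA$ and the entropy $\ell\rho_0^2dA$ of each element. The second and third terms scale as $dA^2$ and $dA^{1/2}$, so they produce the tension $\mathcal C\sigma$. The other two terms produce the left-hand side of (2.19). Stationarity under redistributions of the entropy requires $T$, and hence $\ell$, to be constant.

### 2.5 Horizon regularity

We now show that (2.19) guarantees a smooth first correction to the near zone. We assume that $\rho_0>0$ and that $\ell$, $\rho_0$ and $\Phi$ are constant along $\Sigma$, as holds for all the solutions below. In normal coordinates $y^i$, the far zone prescribes at large $\rho$

$$
\delta g_{ab}\to-2K_{abi}\,y^i,\qquad\delta\Phi_-\to y^i\partial_i\Phi,\qquad\delta\mathbf P\to(\Lambda,*\Lambda), \tag{2.21}
$$

while $\delta Z,\delta\chi,\delta\phi,\delta C_0$ and $\delta\mathbf F$ decay. At first order the data $(K_{abi},\partial_i\Phi,\Lambda)$ are constants. The problem is therefore invariant under translations of $t$, $\vec x$ and $y^a$.

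Our strategy is to map this problem to one for a neutral brane. Dualities were used to change the asymptotics of branes in [15], and to charge up bent neutral branes in [16].

**Restoring flat asymptotics.** For constant $b$, consider the transformation

$$
\Phi_\pm\to\frac{\Phi_\pm}{1\pm b\Phi_\pm},\qquad\mathbf F\to\mathbf F+b\,\mathbf P,\qquad g_{mn},\chi,\phi,C_0\ \text{fixed}. \tag{2.22}
$$

It sends $G_\pm\to(1\mp b\Phi_\mp)G_\pm$ and $Z\to\Delta Z$, where

$$
\Delta=(1+b\Phi_+)(1-b\Phi_-)=(1+b\alpha)^2-b^2Z^{-2}.
$$

It follows that $\mathbf P$, $G_+\otimes G_-/Z$ and $Z^2\partial\Phi_+\otimes\partial\Phi_-$ are invariant. Both sides of the $\Phi_\pm$ equation (2.4) are multiplied by $(1\pm b\Phi_\pm)^{-2}$. Thus (2.22) is an exact symmetry of (2.3)–(2.6), with inverse $b\to-b$.

The symmetry preserves smooth horizons as long as $\Delta>0$. Indeed, $\alpha$ and $Z^{-2}$ are smooth and constant on such a horizon, and so is $\Delta$. The form $\mathbf P$ is smooth because $Z^{-1}{*}$ is the ten-dimensional Hodge dual contracted with the four translations.

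For the solution (2.7), $Z^{-2}=\alpha^2-\alpha_H^2$. Taking $0<b\alpha_H<1$, the transformation multiplies $H_3$ by $1+b\alpha_H$ and $F_3$ by $1-b\alpha_H$. In $Z$ it replaces

$$
\frac{\ell^2}{\rho^2}\to2b\Big(1+\frac{\rho_1^2}{\rho^2}\Big),\qquad\rho_1^2=\rho_c^2+\frac{\ell^2(1-b\alpha_H)^2}{2b}.
$$

Up to constant rescalings of the coordinates, this is the asymptotically flat black D3-NS5 brane used in [7], with mixing angle $\cos\theta=\rho_c/\rho_1$. The conditions (2.21) keep their form, now with $\delta Z\to-2b^2y^i\partial_i\Phi$ and $\delta\mathbf F\to b(\Lambda,*\Lambda)$. They describe uniform external fields, meaning perturbations of flat space whose potentials are linear in $y^i$.

**Removing the charges.** The asymptotically flat brane is generated from the product of five-dimensional Schwarzschild and $\mathbb R^5$ by the standard chain

$$
\text{neutral}\xrightarrow{\text{boost, T}}\text{F1}\xrightarrow{\text{S}}\text{D1}\xrightarrow{\text{T, T}}\text{D3}\xrightarrow{\text{T, rotation, T}}\text{D3-D5}\xrightarrow{\text{S}}\text{D3-NS5}.
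$$

The chain acts on all translation invariant perturbations, and maps uniform fields linearly and invertibly to uniform fields. Each step is local, and each T-duality acts along a Killing vector that is spacelike even on the horizon. Smooth horizons are therefore preserved [17].

On the neutral brane these perturbations are decoupled free scalars, Maxwell fields and gravitons on five-dimensional Schwarzschild. Up to gauge, a uniform field is a sum of the four types in the table and of a uniform acceleration, $\delta g_{tt}\propto \mathsf a_iy^i$. Here $Y$ is a dipole harmonic and $\kappa$ is a Killing one-form on $\mathbb S^3$.

| Uniform field | Perturbation | Radial profile |
|---|---|---|
| scalar gradient | $a(\rho)Y$ | $(\rho^3fa')'=3\rho a$ |
| electric field | $a(\rho)Y\,dt$ | $(\rho^3a')'=3\rho a/f$ |
| magnetic field | $a(\rho)\kappa$ | $a=\rho^2$ |
| rigid rotation | $a(\rho)\kappa\,dt$ | $a=\rho^2-\rho_0^4/\rho^2$ |

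The last two are smooth at the horizon. In the first two cases the smooth solutions have $a(\rho_0)=1$, and $a(\rho_0)=0$ with $a'(\rho_0)=1$, respectively. Their equations then force $a$ to be positive and increasing. The two possible behaviours at infinity are $\rho$ and $\rho^{-3}$, so $a$ grows like $\rho$. Every uniform field with $\mathsf a_i=0$ thus extends to a smooth perturbation.

We map this perturbation back along the chain. Averaging over rotations of $\vec x$ and over $(t,\vec x)\to-(t,\vec x)$ puts it in the form (2.1) without changing the data. Undoing (2.22) then gives a smooth perturbation of (2.7) that obeys (2.21).

**Identifying the constraint.** The four components $\mathsf a_i$ are linear in the data, so their kernel has codimension at most four. For data in the kernel a solution exists. The terms of order $\rho^{-3}$ in its Einstein equation are exactly those analysed in section 2.4, so the data obey the normal components of (2.19). These are four independent linear conditions. Hence they are equivalent to $\mathsf a_i=0$, which proves sufficiency.

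It remains to compare the two zones in their overlap, where they solve the same equations with the same growing terms. The next terms are of order $\rho^{-1}$ in the potentials. They are unique up to gauge, because harmonic functions in four dimensions scale as $\rho^{l}$ or $\rho^{-l-2}$ with $l\geq0$. The $\rho^{-3}$ term in $\delta Z$ fixes the double layer left open in section 2.3. All other terms belong to higher orders of the far zone.

The correction contains no $SO(4)$ singlet, so (2.8) is unchanged at first order.

## 3 Black shells in mass-deformed $AdS_5\times S^5$

In this section we solve (2.19) for spherical shells and derive their thermodynamics.

### 3.1 Spherical solutions and extremal limits

Take $\Sigma$ to be the sphere $|\vec u|=R$, $\vec w=0$, carrying $N_3$ D3-branes. With $L_3^4=4\pi g_sN_3\alpha'^2$,

$$
Z=\frac{L_3^4}{\big[w^2+(u-R)^2\big]\big[w^2+(u+R)^2\big]},\qquad\ell=\frac{L_3^2}{2R},\qquad\chi=-\frac{\rho_0^2}{2\ell^2}Z . \tag{3.1}
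$$

A massive vacuum has $N_3=N$. We keep $N_3$ general, since extremal D3-branes at the origin only add a term to $Z$ and leave (2.19) unchanged. Let

$$
R_0=\pi g_s\alpha'm\frac{N_3}{N_5},\qquad z=\frac R{R_0},\qquad T_0=\frac m{N_5}\sqrt{\frac{g_sN_3}{4\pi}} ,
$$

where $R_0$ is the PS radius. Then

$$
\rho_c=\tfrac12mL_3^2\,z,\qquad T=\frac{R}{\pi L_3^2}=zT_0 . \tag{3.2}
$$

Only the radial component of (2.19) is non-trivial. With $K_r=-2/R$ and $\Lambda_{12r}=3m$, it reads $\ell^2m^2R-3mq+(2\rho_c^2+\rho_0^2)/R=0$. Its solution is

$$
\rho_0^2=\tfrac14m^2L_3^4\,(1-z)(2z-1). \tag{3.3}
$$

Spherical black shells therefore exist precisely for $\frac12<z<1$. As $z\to1$ they approach the supersymmetric vacuum. As $z\to\frac12$ they approach the extremal shell at the maximum of the PS potential.

Let us check the regime of validity. Defining $c=R_0/(mL^2)$ as in [7], we find

$$
\frac{\rho_c}{R}=\frac1{2c}\sqrt{\frac{N_3}{N}},\qquad\frac{\rho_0}{\rho_c}\le\frac12 . \tag{3.4}
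$$

The warp factor of any central branes is of relative size $1/c^2$ in the near zone. The expansion thus requires $c\gg1$ but not $N_3\ll N$. The string frame radius squared of the $\mathbb S^3$ is at least $N_5\alpha'$, and the local string coupling is at most $g_s(1+\rho_c^2/\rho_0^2)^{1/2}$. At fixed $z$ in the open interval, supergravity is reliable for $N_5\gg1$ and small $g_s$.

### 3.2 Energy and first law

Let $M=T_3N_3=N_3^2/(2\pi^2L_3^4)$. Equation (2.8) gives $Ts=M\rho_0^2/\ell^2$ for the entropy density $s$. Using (3.2) and (3.3),

$$
s=\tfrac12N_3^2m^2T_0\,z(1-z)(2z-1). \tag{3.5}
$$

We integrate $d\mathcal F=-s\,dT$ from the supersymmetric endpoint, where $\mathcal F=0$, and obtain

$$
\mathcal F=\tfrac14N_3^2m^2T^2(1-z)^2 . \tag{3.6}
$$

For $N_3=N$ this is (1.1). It equals $E-Ts$, where (2.20) evaluates to

$$
E=V(R)+\frac{sR}{\pi L_3^2},\qquad V=\tfrac12Mm^2R^2\Big(1-\frac R{R_0}\Big)^2 . \tag{3.7}
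$$

The entropy is maximal at

$$
z_*=\frac12+\frac1{2\sqrt3},\qquad s_*=\frac{N_3^2m^2T_0}{12\sqrt3}. \tag{3.8}
$$

For $N_3\ll N$, (3.7) is the leading probe potential of [7]. The coefficient $0.0962$ in the critical entropy quoted there is $1/(6\sqrt3)$. The ranges $z>z_*$ and $z<z_*$ are the metastable and unstable branches of that reference.

The backreacted fields provide two independent checks.

First, (3.1) gives $e^{2\chi}\simeq1-4R^2\rho_0^2/r^4$ at large $r$. A fall-off $1-r_h^4/r^4$ corresponds to an enthalpy density $\pi\mathcal Cr_h^4$, as for the black D3-brane. The boundary enthalpy is therefore $4\pi\mathcal CR^2\rho_0^2$, which equals $Ts$ computed at the horizon.

Second, the D3 chemical potential should be $T_3$ times the difference of $\Phi_-$ between the horizon and the origin. The far zone contributes $\frac12m^2R^2$ and the near zone contributes $-\alpha_H$, so

$$
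\mu_3=T_3\Big(\frac{m^2R^2}2-\frac{\rho_c^2+\rho_0^2}{2\ell^2}\Big)=\tfrac14N_3m^2T^2(1-z)(2-z). \tag{3.9}
$$

Since $z\propto N_3^{-1/2}$ at fixed $T$ and $N_5$, this is precisely $\partial\mathcal F/\partial N_3$.

Nothing in section 2 requires $\Sigma$ to be connected. Well separated concentric shells, which describe Coulomb vacua, therefore obey (3.3) individually. They can be in thermal equilibrium when their intervals $(T_0/2,T_0)$ overlap, and their entropies then add.

## 4 Shells in the high temperature phase

Since $T_0\gg m$, the shells coexist with the deconfined plasma. In this section we combine the two, and then examine stability and the phase diagram.

### 4.1 Two horizons in thermal equilibrium

We place a black D3-brane with charge $N_0=\nu N_3$ at the origin, with $\nu\ll1$. The result is an analogue of the black Saturn [18]. Equilibrium Saturns of five-dimensional supergravity were recently obtained from blackfolds in [19].

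Near the origin the shell contributes the constant $Z_c=L_3^4/R^4$ to the warp factor. At leading order the core is therefore the asymptotically flat black D3-brane,

$$
\begin{gathered}
Z=\frac{\mathcal H}{\sqrt{f_0}},\qquad e^{2\chi}=f_0,\qquad\alpha=\frac{\coth\beta}{\mathcal H},\qquad g_{mn}dy^mdy^n=f_0^{1/4}\Big(\frac{dr^2}{f_0}+r^2d\Omega_5^2\Big),\\
f_0=1-\frac{r_H^4}{r^4},\qquad \mathcal H=Z_c\Big(1+\frac{r_H^4\sinh^2\beta}{r^4}\Big),\qquad L_0^4\equiv\nu L_3^4=Z_cr_H^4\sinh\beta\cosh\beta .
\end{gathered} \tag{4.1}
$$

Its mass deformation is controlled by $m/T\sim1/c$ and is regular [4]. For large $\beta$ its temperature is $r_H/(\pi L_0^2)$. Equating this to (3.2) gives

$$
r_H^2=\nu R^2,\qquad e^{-2\beta}\simeq\nu/4 . \tag{4.2}
$$

The core is thus small and near-extremal. In the probe regime one has $\nu\gg1$, and the same condition would put the shell behind the central horizon. This is the obstruction met in [7].

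At large $r$ the $r^{-4}$ term in the metric (4.1) is pure gauge, while

$$
\Phi_-\simeq\text{const}-\frac{e^{-2\beta}r_H^4}{2Z_cr^4}\simeq\text{const}-\frac{r_H^8}{8L_0^4r^4}. \tag{4.3}
$$

At the shell this competes with (2.13) when $\zeta\equiv\nu^3c^2/2$ is of order one, and we hold $\zeta$ fixed as $c\to\infty$. The core also adds a term of order $\nu^2$ to $\chi$. This enters the other equations only quadratically, and $\nu^4\ll c^{-2}$.

The derivation in section 2.4 therefore applies with the harmonic term (4.3) added to $\Phi$. The divergence (2.17) acquires a term proportional to $\delta^6(y)\,\partial_nZ$, which is the force on the core. It vanishes because the shell's warp factor (3.1) is stationary at the origin. On the shell, $\partial_r\Phi=m^2R(1+\zeta z^2)$, and (2.19) gives

$$
\rho_0^2=\tfrac14m^2L_3^4\big[3z-1-(2+\zeta)z^2\big]. \tag{4.4}
$$

This is positive for some $z$ if and only if $\zeta<\frac14$. At leading order, equilibrium solutions with $N_0\ll N$ thus exist precisely for

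$$
\frac{N_0}{N}<\frac{1}{(2c^2)^{1/3}},\qquad\frac{2}{3+\sqrt{1-4\zeta}}<\frac T{T_0}<\frac2{3-\sqrt{1-4\zeta}} . \tag{4.5}
$$

### 4.2 Stability

We return to a single shell, and define

$$
\omega_R^2=\frac{V''}{M}=m^2(6z^2-6z+1),\qquad\Gamma^2=\frac{Ts}{MR^2}=m^2(1-z)(2z-1)>0 .
$$

For $z<z_*$ we have $\omega_R^2<0$, and the shell is unstable to a uniform change of radius. For $z>z_*$ this mode is stable. However, (3.5) gives the speed of sound

$$
c_s^2=\frac{s}{T\,ds/dT}=-\frac{\Gamma^2}{\omega_R^2}<0 . \tag{4.6}
$$

Long sound waves along $\mathbb R^3$ therefore grow exponentially. This is the usual relation between negative specific heat and the Gregory–Laflamme instability [20]. It uses only the equation of state and energy-momentum conservation in the gauge theory. Ref. [7] anticipated such an instability for some charges, but expected a sizeable stable region. At fixed $z$ and large $c$ there is none.

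Compactifying $\mathbb R^3$ does not turn the shell into a local minimum of the energy. Let $Y_j$, $j\geq1$, be a harmonic on $\Sigma$ with unit mean square. Rescale the radius by $1+\xi Y_j$ and the entropy per solid angle by $1+\eta Y_j$, which preserves the total entropy. The energy (2.20) is linear in the entropy distribution, with coefficient $1/(2\pi\ell)\propto dA^{1/2}$. Its second order change is therefore

$$
\delta^2E=a_j\,\xi^2+Ts\,\xi\eta \tag{4.7}
$$

for some constant $a_j$. This form is indefinite whatever the value of $a_j$.

#### Growth rate

To go beyond long wavelengths we need the inertia of the shell. For $N_3\ll N$, the $SO(3)$-invariant blackfold action at large $c$ is obtained by adding the DBI kinetic term to (3.7):

$$
\mathcal L_{\rm eff}=-\tfrac12M(\partial R)^2-V(R)-\frac{sR}{\pi L_3^2},\qquad\partial_\mu(su^\mu)=0 . \tag{4.8}
$$

We expect the same kinetic term for $N_3\sim N$, since the Coulomb branch metric is flat, but we have not derived it from the time-dependent field equations. The conclusions drawn from (4.6) and (4.7) do not depend on it.

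Perturb $R\to R(1+\xi)$ and $s\to s(1+\eta)$, with fluid velocity $\vec v$. The linearized equations are

$$
\dot\eta+\nabla\cdot\vec v=0,\qquad\dot{\vec v}=-\nabla\xi,\qquad\ddot\xi-\nabla^2\xi+\omega_R^2\xi+\Gamma^2\eta=0 .
$$

Plane waves then obey

$$
\omega^2\big(\omega^2-k^2-\omega_R^2\big)=\Gamma^2k^2 . \tag{4.9}
$$

The product of the two roots $\omega^2$ is negative, so there is a growing mode for every $k\neq0$. Equation (4.9) reproduces (4.6) at small $k$. It holds at fixed $k/m$ as $c\to\infty$, and for $k\gg m$ the growth rate tends to $\Gamma\le m/\sqrt8$.

### 4.3 Features of phase space

We now set $N_3=N$. In the canonical ensemble the shell has $\mathcal F>0$, whereas the $\mathbb R^3\times\mathbb S^5$ black brane has $\mathcal F\simeq-\pi^2N^2T^4/8$. The shell never dominates.

At fixed $z$ the entropy is of order $N^2m^3c$. The $\mathbb S^5$ black brane with the same entropy has a temperature $T'\sim mc^{1/3}\gg m$ and energy $\frac34T's$. This is much smaller than the energy of the shell, which exceeds $T_0s/2$. The shell is therefore also subdominant at constant entropy.

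Finally, the family (3.3) joins two extremal solutions, and by (3.4) it has $\rho_0/R\le1/(4c)$ throughout. At large $c$ this family never becomes thick enough to merge with the $\mathbb S^5$ horizon. A topology change of the kind proposed in [5] can involve these spherical shells only if $c$ is of order one, that is, for $N_5\sim\sqrt{g_sN}$.

## 5 Discussion

We have constructed black shells that carry all the D3 charge of the $\mathcal N=1^*$ theory. They are governed by the balance equation (2.19), in which the warp factor does not appear. The same equation ensures that the far zone can be solved and that the horizon is smooth. It leads to the free energy (1.1), to the equilibrium window (4.5), and to the instability of both branches.

These results are perturbative. The single-shell solution is obtained through second order in the far zone, partly in terms of Green integrals, and through first order in the near zone. We have not addressed higher orders or convergence. The core of the two-horizon solution is treated at leading order only. The limit $c\to\infty$ is taken at fixed $z$, so our analysis does not resolve the immediate vicinity of the extremal endpoints. There the five-brane throat is long and eventually strongly coupled, and a description in terms of compactified little string theory [21] should be appropriate.

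Two questions seem most pressing. The first is the endpoint of the instability. Since the entropy tends to clump along both $\mathbb R^3$ and $\mathbb S^2$, a natural candidate is a black hole localized on an otherwise extremal shell. The second is the regime $c\sim1$, where $T_0\sim m$ and the shells could take part in the transition found in [5]. The solutions given here could serve as starting points for a numerical continuation into that regime.
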